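\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\check{\mathcal{L}}}
\newcommand{\cR}{\check{\mathcal{R}}}
\newcommand{\Rc}{\check{R}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{$R$-matrices for interacting vertex models\\ with hard cores of arbitrary sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alcaraz and Lazo showed that the six-vertex model remains solvable when its
vertical arrows are given a hard core. They asked whether the resulting models
have an $R$-matrix, and they expected that other solvable vertex models could be
extended in the same way. We answer both questions affirmatively. We start from
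any regular solution of the Yang-Baxter equation and any conserved assignment of
positive integer sizes to its states, the empty state having size one. From
these data we construct an interacting vertex model, together with an explicit
finite-dimensional Lax operator and $R$-matrix. The $R$-matrix is regular and
invertible, and it satisfies the Yang-Baxter equation on a full tensor product,
with no projectors. The construction applies to the six-vertex,
Fateev-Zamolodchikov, Izergin-Korepin, Perk-Schultz, Hubbard and Bariev models,
for every range of exclusion. Each of the associated hard-core quantum chains is
an invariant sector of an unconstrained integrable chain with nearest-neighbor
interactions. We also reduce the eigenspectra and the local conserved charges of
the new models to those of the original ones.
\end{abstract}

\noindent{\it Keywords\/}: vertex models, hard-core exclusion, Yang-Baxter
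equation, constrained quantum chains

\section{Introduction}\label{sec1}

Since Lieb's solution of the ice problem \cite{lieb}, the six-vertex model has
been the standard example of a two-dimensional lattice model that accounts for
the integrability of a quantum chain. Its row-to-row transfer matrices commute,
and their logarithmic derivatives are the XXZ Hamiltonian and its higher charges
\cite{baxter}. The quantum inverse scattering method (QISM) \cite{tf,kbi} derives
these facts from one local identity, the Yang-Baxter equation for an $R$-matrix.

Many integrable chains remain solvable when their particles are given a hard
core that covers several sites. This was found with the coordinate Bethe ansatz
for the XXZ chain \cite{ab1}, for the asymmetric exclusion process \cite{sw,ab2}
and for chains with more than one species \cite{ab3}. Alcaraz and Lazo \cite{AL}
constructed the vertex models that lie behind the XXZ case. These are interacting
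four- and five-vertex models, labeled by two integers $s_1$ and $s_2$, in which a
vertical arrow has size $s_1+s_2+1$. The commutativity of their transfer matrices
was inferred from the eigenvectors, which were obtained by a matrix product
ansatz. Two problems were left open in \cite{AL}. The first is to find an
$R$-matrix for these models. The second is to extend the construction to other
vertex models, such as the Fateev-Zamolodchikov, Izergin-Korepin, Perk-Schultz
and Bariev models.

The first problem has since been solved in special cases. Gombor and Pozsgay
\cite{gp} adapted the QISM to interactions of medium range by taking several
copies of the physical space as auxiliary space. Pozsgay, Gombor and Hutsalyuk
\cite{pgh} introduced unconstrained ``hard rod'' XXZ chains, which contain the
chains of \cite{ab1} as sectors, and worked out the algebraic construction for
the shortest rods. Corcoran, de Leeuw and Pozsgay \cite{clp} found a Lax operator
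and an $R$-matrix for the XXZ chain with particles of size two. These obey
versions of the usual relations in which projectors are inserted (see also
\cite{bcl}). Miao and Fukai \cite{mf} recently obtained the $R$-matrix for rods
of length two, and for related models, by Baxterization. All these hard-core
$R$-matrices descend from the XXZ chain. To our knowledge there is no
construction that covers arbitrary sizes and an arbitrary underlying model.

In this paper we give such a construction. We start from any regular $R$-matrix,
which we call the parent model, and give its states sizes whose sum is conserved
at each vertex. We prove the following.

\begin{itemize}
\item[(I)] There is an interacting vertex model with commuting transfer matrices
$T(u)$, which generate the hard-core version of the parent quantum chain and its
local charges. For the six-vertex parent we recover all the models of \cite{AL}.

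\item[(II)] There are an explicit Lax operator $\cL(u)$ and an explicit regular
invertible $R$-matrix $\cR(u,v)$, with a finite-dimensional auxiliary space, that
satisfy the $RLL$ and Yang-Baxter equations without projectors. On the
configurations allowed by the hard cores, a row of Lax operators equals $T(u)$
times a fixed translation.

\item[(III)] When the sites are grouped in cells of a fixed length, the hard-core
chain is the restriction to an invariant subspace of the unconstrained
nearest-neighbor chain defined by $\cR$.

\item[(IV)] In each sector $T(u)$ is equivalent to a restriction of a twisted
transfer matrix of the parent model. The local charges of the hard-core chain
that conserve the number of rods are in one-to-one correspondence with the
size-conserving local charges of the parent chain.
\end{itemize}

The main results are (II) and (III). They rest on an idea from automata theory: a
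transducer with bounded delay can be made to read and write one letter at a time
if it is given a finite buffer \cite{fs}. Our auxiliary space is such a buffer
together with a state of the parent model. The resulting $R$-matrix has the form
of a Drinfeld twist \cite{drinfeld}. Twists and enlarged auxiliary spaces have
also been used, perturbatively, for long-range deformations \cite{sl}. The link
between hard cores and a momentum-dependent boundary twist, which enters (IV), was
observed in the Bethe equations of the six-vertex case \cite{AL}. It is the
lattice analogue of the relation between particle widths and generalized
$T\bar T$ deformations \cite{cd}.

The paper is organized as follows. Section \ref{sec2} defines the models. Section
\ref{sec3} gives their transfer matrix and compares it with that of \cite{AL}.
The Lax operator and the $R$-matrix are constructed in section \ref{sec4}. In
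section \ref{sec5} we show that they generate the transfer matrix, and we obtain
its eigenspectrum. Section \ref{sec6} treats the quantum chains, and section
\ref{sec7} contains our conclusions.

\section{The interacting vertex models}\label{sec2}

The parent model has $d$ states $0,1,\ldots,d-1$ on each bond, which span a space
$V$. A vertex with states $\alpha$ on the left, $\lambda$ below, $\lambda'$ above
and $\alpha'$ on the right has weight $R^{\lambda'\alpha'}_{\alpha\lambda}$. We
collect the weights in the matrix
\begin{equation}\label{Rdef}
\Rc(u,v)\ket{\alpha,\lambda}=\sum_{\lambda',\alpha'}
R^{\lambda'\alpha'}_{\alpha\lambda}(u,v)\ket{\lambda',\alpha'} .
\end{equation}
We assume that it is analytic near $u=v=0$, that it is regular, $\Rc(u,u)=1$, and
that
\begin{equation}\label{ybe}
\Rc_{12}(v,w)\Rc_{23}(u,w)\Rc_{12}(u,v)=\Rc_{23}(u,v)\Rc_{12}(u,w)\Rc_{23}(v,w).
\end{equation}
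No difference property is required. The spectral parameters are taken near the
origin, where $\Rc$ is invertible. All identities extend by analytic
continuation.

Each state $\lambda$ is given a positive integer size $\ell_\lambda$, with
$\ell_0=1$. The only condition on the sizes is their conservation:
\begin{equation}\label{size}
R^{\lambda'\alpha'}_{\alpha\lambda}(u,v)=0\quad\mbox{unless}\quad
\ell_\alpha+\ell_\lambda=\ell_{\lambda'}+\ell_{\alpha'} .
\end{equation}
We write $r=\max_\lambda\ell_\lambda-1$ for the range of the exclusion, and we
assume $r\ge1$. The following are examples.

\begin{itemize}
\item The six-vertex model, with $\ell_1=s+1$.
\item The Fateev-Zamolodchikov \cite{zf} and Izergin-Korepin \cite{ik} models,
with $\ell_\lambda=1+s\lambda$ for $\lambda=0,1,2$.
\item The Perk-Schultz models \cite{ps}, with arbitrary
$\ell_1,\ldots,\ell_{d-1}$.
\item The Hubbard \cite{shastry,sw1} and Bariev \cite{zhou,sw2} models, written
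as coupled spin chains, with
$\ell=1+s_\uparrow n_\uparrow+s_\downarrow n_\downarrow$.
\end{itemize}

The interacting model has $L$ columns and periodic boundary conditions. In each
row of vertical bonds, a bond in the state $\lambda$ must be followed by
$\ell_\lambda-1$ bonds in the state $0$. We call the word
\begin{equation}\label{rod}
[\lambda]=\lambda\,\underbrace{0\cdots0}_{\ell_\lambda-1}
\end{equation}
a {\it rod}. In particular $[0]=0$ is a rod. An allowed row is then a tiling of
the ring by rods, and these tilings span the space $\cH_L$. We denote by
$\ket{x_1;\lambda_1\ldots\lambda_N}$ the tiling by the rods
$[\lambda_1],\ldots,[\lambda_N]$ whose first sites are $x_1$ and
$x_{i+1}=x_i+\ell_{\lambda_i}$ (mod $L$). Two consecutive rows are connected by
the following rules.

\begin{itemize}
\item[(a)] A horizontal state $\alpha_i$ is attached to the left end of the
$i$-th rod of the lower row, with $\alpha_{N+1}=\alpha_1$.
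\item[(b)] The $i$-th rod $[\lambda_i']$ of the upper row begins at
$x_i'=x_i-\ell_{\alpha_i}$.
\item[(c)] The $i$-th pair of rods has the weight
$R^{\lambda_i'\alpha_{i+1}}_{\alpha_i\lambda_i}(u,0)$.
\end{itemize}
By \eqref{size} a nonzero weight implies $x'_{i+1}-x_i'=\ell_{\lambda'_i}$, so the
upper row is again a tiling.

\section{The row-to-row transfer matrix}\label{sec3}

The rules (a)--(c) define on $\cH_L$ the transfer matrix
\begin{equation}\label{T}
T(u)\ket{x;\lambda_1\ldots\lambda_N}=\sum_{\{\alpha\},\{\lambda'\}}\
\prod_{i=1}^N R^{\lambda_i'\alpha_{i+1}}_{\alpha_i\lambda_i}(u,0)\;
\ket{x-\ell_{\alpha_1};\lambda'_1\ldots\lambda'_N}.
\end{equation}
The result does not depend on which rod is counted first. The matrix $T(u)$
conserves the number $N$ of rods and commutes with the translation $U$ by one site
to the right. At $u=0$ we have $\lambda_i'=\alpha_i=\lambda_{i-1}$ and
$x_i'=x_{i-1}$, so that $T(0)=1$.

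We now show that \eqref{T} contains the models of \cite{AL}. Put $s=s_1+s_2$ and
$\ell_1=s+1$, and take the six-vertex weights
\begin{equation}\label{six}
R^{00}_{00}=a_0,\quad R^{11}_{11}=a_1,\quad R^{01}_{10}=b_1,\quad
R^{10}_{01}=b_2,\quad R^{01}_{01}=c_1,\quad R^{10}_{10}=c_2 .
\end{equation}
The matrix $T_{s_1,s_2}$ of \cite{AL} connects an allowed row with $n\geq1$ arrows
at $y_1<\cdots<y_n$ to the allowed rows with arrows at $y_j'$ (mod $L$), where
$y_j\le y_j'\le y_{j+1}$ and $y_{n+1}=y_1+L$. The weight is
$\prod_j g(y_j'-y_j)f(y_{j+1}-y_j')$, with
\begin{equation}\label{fg}
g(k)=\begin{cases}c_1b_1^{k-1},&k>s_1,\\ b_1^{s_1}b_2/c_2,&k=s_1,\\ 0,&k<s_1,\end{cases}
\qquad
f(k)=\begin{cases}c_2a_0^{k-1},&k>s_2,\\ a_0^{s_2}a_1/c_1,&k=s_2,\\ 0,&k<s_2.\end{cases}
\end{equation}
Introduce the nonnegative integers $p_j=y_j'-y_j-s_1$ and
$p_j'=y_{j+1}-y_j'-s_2$. Their total is $L-ns=N$, and the exclusion rule in the two
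rows reads $p_j+p_j'\ge1$ and $p_j'+p_{j+1}\ge1$. These are exactly the conditions
for $p_1,p_1',p_2,\ldots$ to be the lengths of the successive occupied and empty
stretches of the horizontal line in an ordinary six-vertex row of $N$ sites. Here
a vertex $b_2$ counts as an occupied stretch of length zero, and a vertex $a_1$ as
an empty stretch of length zero. By \eqref{fg} the weight is
$(a_0^{s_2}b_1^{s_1})^n$ times the weight of that six-vertex row.

In \eqref{T} the same six-vertex row sends the arrow at $y_j$ to $y_j+p_j-1$.
Indeed, for $p_j=0$ the arrow leaves at its own rod, where $\ell_\alpha=1$. For
$p_j\ge1$ it leaves at the rod that begins at $y_j+s+p_j$, where
$\ell_\alpha=s+1$. Since $y_j'=y_j+p_j+s_1$, we obtain
\begin{equation}\label{ALT}
T_{s_1,s_2}=(a_0^{s_2}b_1^{s_1})^n\,U^{s_1+1}\,T .
\end{equation}
For $n=0$ both sides equal $a_0^L+b_1^L$. Apart from a factor per row that depends
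only on $L$ and $n$, the parametrization of \cite{AL} amounts to
\begin{equation}\label{param}
a_0=a_1=\frac{\sinh(\gamma+u)}{\sinh\gamma},\qquad
\kappa\,b_1=\kappa^{-1}b_2=\frac{\sinh u}{\sinh\gamma},\qquad c_1=c_2=1 .
\end{equation}
With $u$ replaced by $u-v$, this is a regular solution of \eqref{ybe}.

These models cannot come from a Lax operator with a two-dimensional auxiliary
space. Suppose that a homogeneous row with $D$ horizontal states reproduces
$T_{s_1,s_2}$ in the one-arrow sector for all $L>s$. Let $Z$, $Z_-$ and $Z_+$ be
the $D\times D$ matrices of a site with no arrow, with an arrow only below, and
with an arrow only above. Then
\[
\tr(Z_-Z^{k-1}Z_+Z^{k'-1})=g(k)f(k')\qquad(k,k'\ge1,\ k+k'>s).
\]
Fixing first $k'>s$ and then $k>s$, we see that the characteristic polynomial of
$Z$ annihilates both sequences $g(1),g(2),\ldots$ and $f(1),f(2),\ldots$. For
generic weights their minimal polynomials are $z^{s_1}(z-b_1)$ and
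$z^{s_2}(z-a_0)$. Therefore
\begin{equation}\label{bound}
D\ge2+\max(s_1,s_2),
\end{equation}
and the auxiliary space has to grow with the hard core.

\section{The $R$-matrix for the interacting vertex models}\label{sec4}

To avoid projectors we must also treat configurations that violate the exclusion
rule. We therefore consider arbitrary words $W=q_1\cdots q_k$ in the letters
$0,\ldots,d-1$, and write $|W|=k$. The distance by which the hard cores extend
beyond the end of $W$ is
\[
\delta(W)=\max\{0,\ \max_i\,(i+\ell_{q_i}-1-k)\},
\]
with $\delta=0$ for the empty word. It is at most $r$, it depends only on the last
$r$ letters, and
\begin{equation}\label{delta}
\delta(Wq)=\max\{\delta(W)-1,\ \ell_q-1\}.
\end{equation}

We say that $W$ has a {\it cut} after its $j$-th letter if
$\delta(q_1\cdots q_j)=0$, and we count $j=0$ as a cut. The segments between
consecutive cuts are the {\it blocks} of $W$. What follows the last cut is the
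{\it tail}. By \eqref{delta} the parsing starts afresh at every cut. Hence any
sequence of blocks followed by any tail is the decomposition of exactly one word.

Every rod is a block, and by ``the rods of $W$'' we mean those blocks of $W$ that
are rods. A {\it substitution} replaces some rods of $W$ by other rods. It
preserves the remaining blocks, the tail and $\delta$. A substitution in a prefix
of $W$ is also a substitution in $W$.

We say that $W$ {\it ends with the rod} $[\lambda]$ if $W=X[\lambda]$ with
$\delta(X)=0$. Since $\ell_\lambda\le r+1$, we have the following locality
property.
\begin{itemize}
\item[($*$)] If $W'$ is a suffix of $W$ with $|W'|\ge2r+1$, then $W$ ends with the
rod $[\lambda]$ if and only if $W'$ does.
\end{itemize}

Let $Q=\mathbb C^d$ be the span of the letters, and
$F=\bigoplus_{k\ge0}Q^{\ot k}$ the span of all words. We give degree $1$ to every
letter and degree $\ell_\alpha$ to the state $\alpha\in V$. We often omit tensor
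signs, and a subscript $k$ denotes the part of total degree $k$. For example,
$(FV)_k$ has the basis $W\alpha$ with $|W|+\ell_\alpha=k$. Concatenation of words
gives the identification
\begin{equation}\label{concat}
(V^{\ot a}F)_j\ot(FV^{\ot b})_k=(V^{\ot a}FV^{\ot b})_{j+k}
\qquad(j\ge a(r+1),\ k\ge b(r+1)),
\end{equation}
because the degrees determine where the word has to be split. Our auxiliary space
is
\begin{equation}\label{aux}
\cA=(FV)_m,\qquad m=3r+1,\qquad \dim\cA=\sum_\alpha d^{\,m-\ell_\alpha}.
\end{equation}
In a basis vector $B\alpha$ of $\cA$ we call the word $B$ the buffer. It has
$m-\ell_\alpha\ge2r$ letters.

We treat in turn one, two and three horizontal lines.

\medskip
{\bf The case of one horizontal line.}

Define $M(u):VF\to FV$ as follows. Let $[\lambda_1],\ldots,[\lambda_N]$ be the rods
of $W$, from left to right. Then
\begin{equation}\label{M}
M(u)\,\alpha_1W=\sum_{\alpha_2,\ldots,\alpha_{N+1}}\ \sum_{\{\lambda'\}}\
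\prod_{i=1}^N R^{\lambda_i'\alpha_{i+1}}_{\alpha_i\lambda_i}(u,0)\;W'\alpha_{N+1},
\end{equation}
where $W'$ results from the substitution $[\lambda_i]\to[\lambda_i']$. The words
related to $W$ by substitutions span a copy of $V^{\ot N}$, and on this copy $M(u)$
is the monodromy matrix $\Rc_{N,N+1}(u,0)\cdots\Rc_{12}(u,0)$ of the parent model.
Thus $M(u)$ is invertible, and its inverse also acts by substitutions. By
\eqref{size} it preserves the degree. We write $M_k(u)$ for its restriction to
degree $k$.

The Lax operator $\cL(u):\cA\ot Q\to(FV)_{m+1}=Q\ot\cA$ is defined by
\begin{equation}\label{L}
\cL(u)\,(B\alpha\ot q)=
\begin{cases}
\displaystyle\sum_{\lambda',\alpha'}R^{\lambda'\alpha'}_{\alpha\lambda}(u,0)\,
X[\lambda']\,\alpha' &\mbox{if $Bq=X[\lambda]$ with $\delta(X)=0$},\\[4mm]
Bq\,\alpha&\mbox{if $Bq$ does not end with a rod}.
\end{cases}
\end{equation}
In words, the incoming letter is appended to the buffer. If it completes a rod, a
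vertex of the parent model acts on that rod. The first letter of the resulting word
then leaves through the upper bond.

For $k\ge m$ we have $(FV)_k=Q^{\ot(k-m)}\ot\cA$, and we claim that
\begin{equation}\label{step}
M_{k+1}(u)=\big(1\ot\cL(u)\big)\big(M_k(u)\ot1_Q\big)\qquad(k\ge m).
\end{equation}
The rods of $Wq$ are those of $W$, followed by $[\lambda]$ when $Wq$ ends with the
rod $[\lambda]$. So $M(u)\,\alpha Wq$ is obtained from $M(u)\,\alpha W$ by appending
$q$ and, in the latter case, applying one more vertex. Let $W'\alpha'$ be a term of
$M(u)\,\alpha W$. The words $W$ and $W'$ have the same tail, so $Wq$ ends with the
rod $[\lambda]$ if and only if $W'q$ does. Let $B$ consist of the last
$m-\ell_{\alpha'}$ letters of $W'$. Since $|Bq|\ge2r+1$, property ($*$) shows that
this happens if and only if $Bq$ ends with the rod $[\lambda]$. That is the test
made in \eqref{L}, and \eqref{step} follows.

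The case $k=m$ of \eqref{step} shows that $\cL(u)$ is invertible. Let
$\cL^{(n)}(u):\cA\ot Q^{\ot n}\to Q^{\ot n}\ot\cA$ be the product of $n$ consecutive
Lax operators. Iterating \eqref{step} we get
\begin{equation}\label{steps}
M_{k+n}(u)=\big(1\ot\cL^{(n)}(u)\big)\big(M_k(u)\ot1\big)\qquad(k\ge m).
\end{equation}

\medskip
{\bf The case of two horizontal lines.}

Let $\Phi(u):\cA\ot\cA\to(FVV)_{2m}$ be the invertible map that carries the first
line through the buffer of the second,
\begin{equation}\label{Phi}
\Phi(u)\,(\xi\ot Y\beta)=\big(\cL^{(|Y|)}(u)(\xi\ot Y)\big)\ot\beta
\qquad(\xi,\ Y\beta\in\cA).
\end{equation}
After this operation the two states of the parent model are adjacent. We define the
$R$-matrix on $\cA\ot\cA$ by
\begin{equation}\label{R}
\boxed{\ \cR(u,v)=\Phi(v)^{-1}\big(1_F\ot\Rc(u,v)\big)\,\Phi(u)\ }
\end{equation}
It is invertible, and $\cR(u,u)=1$.

On each copy of $V^{\ot N}$ in $F$, $N$ applications of \eqref{ybe} with $w=0$ give
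the usual exchange relation of monodromy matrices. Hence, as maps $VVF\to FVV$,
\begin{equation}\label{rtt}
\big(1_F\ot\Rc(u,v)\big)\big(M(u)\ot1_V\big)\big(1_V\ot M(v)\big)
=\big(M(v)\ot1_V\big)\big(1_V\ot M(u)\big)\big(\Rc(u,v)\ot1_F\big).
\end{equation}
Let $k\ge2m$. On the space $(VFV)_k=(VF)_{k-m}\ot\cA$, equations \eqref{steps} and
\eqref{Phi} give
\begin{equation}\label{PhiM}
\big(1\ot\Phi(u)\big)\big(M_{k-m}(u)\ot1_{\cA}\big)=M(u)\ot1_V .
\end{equation}
Consider the invertible map
\begin{equation}\label{Psi}
\Psi_k(u,v)=\big(M_{k-m}(u)\ot1_{\cA}\big)\big(1_V\ot M(v)\big):\
(VVF)_k\to Q^{\ot(k-2m)}\ot\cA\ot\cA .
\end{equation}
By \eqref{PhiM}, the product $(1\ot\Phi(u))\Psi_k(u,v)$ equals
$(M(u)\ot1_V)(1_V\ot M(v))$. Inserting this on both sides of \eqref{rtt} we obtain
the basic relation
\begin{equation}\label{basic}
\big(1\ot\cR(u,v)\big)\Psi_k(u,v)=\Psi_k(v,u)\big(\Rc(u,v)\ot1_F\big)
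\qquad(k\ge2m).
\end{equation}

Now apply \eqref{step} to both factors of $\Psi_{2m+1}$. For $M(v)$ this is allowed
because $2m-\ell_\alpha\ge m$ for every state $\alpha$ of the first line. The
operators $M_m(u)$ and $\cL(v)$ that appear act on different factors of
$(VF)_m\ot\cA\ot Q$, so they can be interchanged. We find
\begin{equation}\label{Psi1}
\Psi_{2m+1}(u,v)=\cL_{12}(u)\cL_{23}(v)\big(\Psi_{2m}(u,v)\ot1_Q\big),
\end{equation}
where the subscripts of $\cL$ indicate positions in the tensor product. We insert
\eqref{Psi1} in \eqref{basic} with $k=2m+1$, use \eqref{basic} with $k=2m$ on the
right-hand side, and cancel the invertible factor $\Psi_{2m}(u,v)\ot1_Q$. The result
is the $RLL$ relation
\begin{equation}\label{rll}
\cR_{23}(u,v)\,\cL_{12}(u)\,\cL_{23}(v)=\cL_{12}(v)\,\cL_{23}(u)\,\cR_{12}(u,v),
\end{equation}
an identity between maps $\cA\ot\cA\ot Q\to Q\ot\cA\ot\cA$.

\medskip
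{\bf The case of three horizontal lines.}

Using $(VVFV)_{3m}=(VVF)_{2m}\ot\cA$, we define the invertible map
\begin{equation}\label{Om1}
\Omega(u,v,w)=\big(\Psi_{2m}(u,v)\ot1_{\cA}\big)\big(1_{VV}\ot M(w)\big):\
(VVVF)_{3m}\to\cA\ot\cA\ot\cA .
\end{equation}
It applies $M(w)$, then $M(v)$, and then $M_m(u)$. When the first line is in the
state $\alpha$, the first two of these operations form $\Psi_k(v,w)$ with
$k=3m-\ell_\alpha\ge2m$. With this value of $k$ understood, we therefore also have
\begin{equation}\label{Om2}
\Omega(u,v,w)=\big(M_m(u)\ot1_{\cA}\ot1_{\cA}\big)\big(1_V\ot\Psi_k(v,w)\big).
\end{equation}
Applying \eqref{basic} to \eqref{Om1} and to \eqref{Om2} gives
\begin{align*}
\cR_{12}(u,v)\,\Omega(u,v,w)&=\Omega(v,u,w)\,\Rc_{12}(u,v),\\
\cR_{23}(v,w)\,\Omega(u,v,w)&=\Omega(u,w,v)\,\Rc_{23}(v,w).
\end{align*}
We multiply \eqref{ybe} by $\Omega(w,v,u)$ on the left and by $\Omega(u,v,w)^{-1}$
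on the right. The last two relations then give
\begin{equation}\label{YBE}
\cR_{12}(v,w)\,\cR_{23}(u,w)\,\cR_{12}(u,v)=\cR_{23}(u,v)\,\cR_{12}(u,w)\,\cR_{23}(v,w).
\end{equation}

In summary, {\it for every parent model and all sizes obeying \eqref{size}, the
matrix \eqref{R} is a regular invertible solution of the Yang-Baxter equation on
$\cA^{\ot3}$, and it intertwines the Lax operators \eqref{L}.} Equation \eqref{ybe}
with $w\ne0$ was needed only for \eqref{YBE} with $w\neq0$. Everything else in this
paper uses only the case $w=0$, which is the $RLL$ relation of the parent model.

For the models of \cite{AL} we have $\dim\cA=2^{3s}+2^{2s}$. Let $X$ be any word
that ends in $s$ zeros. On the pair $(Bq;\alpha)$ the Lax operator acts by
\begin{equation}\label{Lsix}
\begin{aligned}
(X0;0)&\mapsto a_0\,(X0;0), &
(X0;1)&\mapsto b_1\,(X0;1)+c_2\,(X10^s;0),\\
(X10^s;1)&\mapsto a_1\,(X10^s;1),\qquad &
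(X10^s;0)&\mapsto b_2\,(X10^s;0)+c_1\,(X0;1).
\end{aligned}
\end{equation}
It leaves every other pair unchanged, and in all cases it then emits the first
letter.

\section{The commuting transfer matrices and their eigenspectra}\label{sec5}

The Lax operator defines an ordinary vertex model. Its transfer matrix on
$Q^{\ot L}$ is
\begin{equation}\label{TL}
\bra{q'_1\ldots q'_L}\cT(u)\ket{q_1\ldots q_L}=\sum_{\{\xi\}}\prod_{j=1}^L
\bra{q_j',\xi_{j+1}}\cL(u)\ket{\xi_j,q_j},\qquad\xi_{L+1}=\xi_1,
\end{equation}
where the $\xi_j$ run over the basis of $\cA$. In the same way a periodic row of $K$
matrices $\cR(u,0)$ defines a transfer matrix $\cT_R(u)$ on $\cA^{\ot K}$. By the
standard argument \cite{baxter,kbi}, equations \eqref{rll} and \eqref{YBE} and the
invertibility of $\cR$ imply
\begin{equation}\label{comm}
[\cT(u),\cT(v)]=0,\qquad[\cT_R(u),\cT_R(v)]=0 .
\end{equation}
We now show that both families contain $T(u)$.

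\medskip
{\bf The buffers in a periodic row.}

Call a word {\it admissible} if it is a sequence of rods followed by a proper
prefix, possibly empty, of a rod. Substitutions preserve admissibility. A suffix of
a sequence of rods is again a sequence of rods, because $[0]=0$.

The sum in \eqref{TL} runs over all buffers. The following statement shows that only
admissible ones contribute when the lower row is a tiling.

{\it Let $Y_k$ $(k\in\mathbb Z)$ be a periodic sequence of nonempty words whose
concatenation is a tiling of the line by rods. Let $E_k$ be the incomplete rod,
possibly empty, at the end of $\cdots Y_{k-2}Y_{k-1}$. Let $B_k$ be a periodic
sequence of words with $|B_k|\ge r$, such that $B_{k+1}$ is a suffix of a word
obtained from $B_kY_k$ by a substitution. Then every $B_k$ is admissible and has the
tail $E_k$.}

To prove this, note that $\delta(B_{k+1})=\delta(B_kY_k)$. The value of $\delta$ is
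therefore updated by \eqref{delta} as the letters of the $Y_k$ are read. This
recursion forgets its initial value after $r$ steps. Hence the cuts of $B_kY_k$ that
follow letters of $Y_k$ are exactly the ends of the rods of the tiling.

Say that $B_k$ has the property $P_n$ if $B_k=XCE_k$, where $\delta(X)=0$, $C$ is a
sequence of rods, and either $X$ is empty or $C$ has at least $n$ rods. A
decomposition of this kind survives a substitution. It also survives the passage to a
suffix of length at least $r$, since $|E_k|\le r$. By the previous paragraph, $B_k$
has the property $P_0$ whenever a rod of the tiling ends in $Y_{k-1}$. Appending $Y_k$
turns $E_k$ into a sequence of rods followed by $E_{k+1}$. So $n$ increases by at
least one over each period. By periodicity $B_k$ has the property $P_n$ for every $n$.
Taking $n>|B_k|$ forces $X$ to be empty, which proves the statement.

\medskip
{\bf The row of Lax operators.}

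Let $q_1\ldots q_L$ be the tiling $\ket{x_1;\lambda_1\ldots\lambda_N}$, and consider a
nonzero term of \eqref{TL}. We extend it periodically and apply the above statement,
with $Y_j=q_j$ and with $B_j$ the buffer of $\xi_j$. It shows that $B_jq_j$ ends with
a rod exactly when $j$ is the last site of a rod of the tiling, and that the two rods
then agree. The horizontal state of the parent model therefore keeps one value
$\alpha_i$ while the $i$-th rod is being read. At the last site of that rod the weight
is $R^{\lambda_i'\alpha_{i+1}}_{\alpha_i\lambda_i}(u,0)$. At all other sites it is $1$.

The letters of $B_jq_j$ are queued for the upper sites
$j,j+1,\ldots,j+m-\ell_{\alpha_i}$. At $j=x_i+\ell_{\lambda_i}-1$ the rod
$[\lambda_i]$ is thus queued to begin at $x_i+m-\ell_{\alpha_i}$. Its replacement
$[\lambda_i']$ begins at the same site, and no later step changes or displaces it.

Conversely, each choice of $\{\alpha_i,\lambda_i'\}$ with nonzero weight in \eqref{T}
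comes from exactly one sequence $\{\xi_j\}$. For $j$ in the $i$-th rod, $B_j$ consists
of the last $m-\ell_{\alpha_i}$ letters of
$\cdots[\lambda'_{i-2}][\lambda'_{i-1}]E_j$. Comparing with \eqref{T}, we conclude
that {\it for every $L$ the subspace $\cH_L$ is invariant under $\cT(u)$, and}
\begin{equation}\label{main}
\cT(u)\big|_{\cH_L}=U^m\,T(u).
\end{equation}
In particular $[T(u),T(v)]=0$. This completes the proof of (II). Together with
\eqref{ALT} it answers the question of \cite{AL} for all $s_1$ and $s_2$.

\medskip
{\bf The row of $R$-matrices.}

Let $\iota:FV\to F$ send $W\beta$ to the word obtained by inserting $[\beta]$ at the
last cut of $W$. This map preserves the degree. It is injective, since $[\beta]$ is
the last block of the result. We use it to regard $\cA$ as a subspace of $Q^{\ot m}$.

Let $L=mK$, and divide a tiling into $K$ cells of $m$ sites. Each cell contains a
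complete rod, since $m\ge2r+1$. Let $[\beta_k]$ be the last complete rod of the $k$-th
cell, and let $Y_k$ be what remains of the cell when this rod is deleted. The cell then
equals $\iota(Y_k\beta_k)$. Hence $\cH_L\subset\cA^{\ot K}$.

By \eqref{PhiM} with $k=2m$, the maps $\Phi^{\pm1}$ change the concatenation of the two
buffers only by substitutions. The same is then true of $\cR$. The words $Y_k$
concatenate to a tiling, so the statement on buffers applies to the row $\cT_R(u)$. In
every nonzero term, the buffer $B_k$ that enters the $k$-th cell is admissible, and its
tail is the incomplete rod at the left end of the cell. We have seen that the same
holds in \eqref{TL}. For such buffers $B_kY_k$ is admissible. To identify the two rows
it is therefore enough to prove that
\begin{equation}\label{RL}
(\iota\ot1_{\cA})\,\cR(u,0)\,(\xi\ot\eta)=\cL^{(m)}(u)\,(\xi\ot\iota\eta)
\end{equation}
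for $\xi=B\alpha$ and $\eta=Y\beta$ with $BY$ admissible.

The rods of $\iota(W\beta)$ are those of $W$ followed by $[\beta]$. So \eqref{M} gives,
for any state $\tilde\alpha$ and any word $W$,
\[
(\iota\ot1_V)\big(1_F\ot\Rc(u,0)\big)\big(M(u)\ot1_V\big)\,\tilde\alpha W\beta
=M(u)\,\tilde\alpha\,\iota(W\beta).
\]
The vector $M_m(u)^{-1}\xi$ is a combination of terms $\tilde\alpha\tilde B$ with
$\tilde BY$ admissible. The tail of $\tilde BY$ has at most $r$ letters and is also the
tail of $Y$, so $\iota(\tilde BY\beta)=\tilde B\,\iota(\eta)$. We take $W=\tilde BY$ and
use \eqref{PhiM} and \eqref{R} on the left, and \eqref{steps} on the right. This gives
\begin{equation}\label{RL2}
(\iota\ot1_V)\,\Phi(0)\,\cR(u,0)\,(\xi\ot\eta)=\cL^{(m)}(u)\,(\xi\ot\iota\eta).
\end{equation}
Next, regularity gives $\iota\big(M(0)\,\tilde\alpha W\big)=[\tilde\alpha]W$ for
admissible $W$. Writing $\xi=M_m(0)\,\tilde\alpha\tilde B$ we find
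\[
(\iota\ot1_V)\,\Phi(0)\,(\xi\ot\eta)=[\tilde\alpha]\tilde BY\beta=\iota\xi\ot\eta
\]
for every pair whose buffers concatenate to an admissible word. All the terms of
$\cR(u,0)(\xi\ot\eta)$ are such pairs, so \eqref{RL2} reduces to \eqref{RL}. We conclude
that {\it for $L=mK$ the subspace $\cH_L\subset\cA^{\ot K}$ is invariant under
$\cT_R(u)$, and}
\begin{equation}\label{mainR}
\cT_R(u)\big|_{\cH_L}=U^m\,T(u).
\end{equation}

\medskip
{\bf The eigenspectrum.}

Fix $N$, and regard the symbols $\ket{x;\lambda_1\ldots\lambda_N}$ as independent
vectors. These {\it labeled} tilings span $\mathbb C[\mathbb Z_L]\ot(V^{\ot N})_L$.
Formula \eqref{T} defines an operator $\tilde T(u)$ on this space. The operator
$\tilde T(0)$ relabels the rods cyclically. It commutes with $\tilde T(u)$, and it
generates a free action of $\mathbb Z_N$ whose orbits are the tilings. We identify each
tiling with the sum of its $N$ labelings. Then $T(u)$ is the restriction of
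$\tilde T(u)$ to the vectors fixed by $\tilde T(0)$.

For $\omega^L=1$, the eigenspace $U=\omega$ consists of the vectors
$\sum_x\omega^{-x}\ket{x}\ot\psi$. By \eqref{T}, $\tilde T(u)$ acts on $\psi$ as
\begin{equation}\label{tw}
t_\omega(u)\ket{\lambda_1\ldots\lambda_N}=\sum_{\{\alpha\},\{\lambda'\}}
\omega^{-\ell_{\alpha_1}}\prod_{i=1}^N
R^{\lambda_i'\alpha_{i+1}}_{\alpha_i\lambda_i}(u,0)\,\ket{\lambda_1'\ldots\lambda_N'} .
\end{equation}
This is the transfer matrix of the parent model on $N$ sites with a diagonal twist.
Thus {\it in the sector with $N$ rods and $U=\omega$, the matrix $T(u)$ is equivalent,
by a map independent of $u$, to the restriction of $t_\omega(u)$ to}
\begin{equation}\label{sector}
\{\psi\in(V^{\ot N})_L:\ t_\omega(0)\psi=\psi\}.
\end{equation}
This accounts for all eigenvalues, multiplicities and Jordan blocks.

As an illustration take $\ell_\lambda=1+s\lambda$. Let $n=\sum_i\lambda_i$ be the number
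of particles, so that $N=L-ns$, and put $\omega=e^{-iP}$. In terms of the particle
positions $z_j$ in the parent chain, \eqref{sector} says that $\psi$ has momentum $P$
under the boundary condition
$\psi(z_2,\ldots,z_n,z_1+N)=e^{-isP}\psi(z_1,\ldots,z_n)$. If the periodic parent model
has the Bethe equations $e^{ik_jN}=\prod_{l\ne j}S(k_j,k_l)$, those of the interacting
model are therefore
\begin{equation}\label{bethe}
e^{ik_j(L-ns)}e^{isP}=\prod_{l\neq j}S(k_j,k_l),\qquad P=\sum_{j=1}^nk_j\pmod{2\pi}.
\end{equation}
For the six-vertex parent these are the equations of \cite{AL}. In that case
$t_\omega=\omega^{-1}(A+\omega^{-s}D)$, where $A$ and $D$ are the diagonal entries of the
usual monodromy matrix, so the algebraic Bethe ansatz \cite{kbi} applies for every $n$.

\section{The interacting vertex models and hard-core quantum chains}\label{sec6}

By a {\it density} we mean an operator $\varphi$ on $V^{\ot k}$ that conserves the total
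size. It defines the operator $\sum_i\varphi_{i,\ldots,i+k-1}$ on the periodic parent
chain. It can also act on $k$ consecutive rods of a tiling, leaving the other rods in
place. We write $\widehat\varphi$ for the sum of these actions over the $N$ choices of
the first rod. This operator has range at most $k(r+1)+r$ on the lattice, because the
beginning of a rod is recognized from the $r$ preceding sites.

The hard-core quantum chain is
\begin{equation}\label{H}
H=\widehat h,\qquad h=\partial_u\Rc(u,0)\big|_{u=0}.
\end{equation}
For the weights \eqref{param}, let $n_j$ be the occupation numbers and $\Pi$ the
projector on $\cH_L$. Then
\begin{align}
H\sinh\gamma={}&\Pi\sum_{j=1}^L\big(\kappa^{-1}\sigma_j^-\sigma_{j+1}^+
+\kappa\,\sigma_j^+\sigma_{j+1}^-+2\cosh\gamma\;n_jn_{j+s+1}\big)\Pi\nonumber\\
&+[L-(s+2)n]\cosh\gamma ,\label{xxz}
\end{align}
which is the constrained XXZ chain of \cite{ab1,AL} up to a constant and a uniform field.

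\medskip
{\bf The charges generated by the transfer matrix.}

We adapt the locality argument known for ordinary chains \cite{luscher}. Write
$\Rc(u,0)=1+G(u)$ with $G=O(u)$, and let $G_i$ denote $G$ acting on the rods $i-1$ and
$i$ of a labeled tiling. A vertex at which the term $1$ is chosen has
$\lambda_i'=\alpha_i$ and $\alpha_{i+1}=\lambda_i$. Expanding the product in \eqref{T}
we therefore get
\[
\tilde T(0)^{-1}\tilde T(u)=\sum_{I\subsetneq\mathbb Z_N}G_I+O(u^N).
\]
Here $G_I$ is the product of the operators $G_j\cdots G_{i+1}G_i$ over the maximal runs
$i,\ldots,j$ of consecutive elements of $I$.

Attach a formal variable to each $G_i$. The terms of the logarithm that contain exactly
the variables of a proper subset $J$ can be computed with the other variables set to
zero. If $J$ consists of several runs, the sum factorizes into commuting operators on
disjoint sets of rods, and there is no such term. At order $u^p$, with $p<N$, only single
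runs of length at most $p$ remain. Their contributions involve neither $N$ nor the sizes.
Hence
\begin{equation}\label{charges}
\frac{d^p}{du^p}\ln T(u)\Big|_{u=0}=\widehat{h^{(p)}}\qquad(p<N),
\end{equation}
where $h^{(p)}$ acts on $V^{\ot(p+1)}$ and $h^{(1)}=h$. Setting all sizes equal to one
shows that $h^{(p)}$ is the density of the $p$-th charge of the parent chain. The
operators \eqref{charges} commute by \eqref{comm} and \eqref{main}, which proves (I).

\medskip
{\bf The unconstrained chain.}

Since $\cR$ is regular, $\cT_R(0)$ is the translation by one cell, and
$\cT_R(0)^{-1}\cT_R'(0)$ is a nearest-neighbor Hamiltonian on the whole of $\cA^{\ot K}$.
For $L=mK$ and $K\ge2$, equations \eqref{mainR} and \eqref{charges} give
\begin{equation}\label{embed}
H=\sum_{k=1}^K\mathsf h_{k,k+1}\Big|_{\cH_L},\qquad
\mathsf h=\partial_u\cR(u,0)\big|_{u=0}.
\end{equation}
This proves (III).

The density $\mathsf h$ is Hermitian whenever $h$ is. Indeed, $\cL(0)$ and $\Phi(0)$ map
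basis vectors bijectively to basis vectors, and $\cL(0)^{-1}\cL'(0)$ is a direct sum of
copies of $h$ and of zeros. By \eqref{Phi} and \eqref{R}, $\mathsf h$ is then a sum of
Hermitian matrices conjugated by permutations.

\medskip
{\bf The general local charges.}

Finally we show that the hard cores neither create nor destroy local charges that
conserve the number of rods. In this part $h$ may be any two-site density, integrable or
not.

Consider an operator $\Pi\sum_jo_j\Pi$ that conserves $N$, where the $o_j$ are the
translates of an operator on $p$ consecutive sites. Since $N=L-\sum_j(\ell_{q_j}-1)$, we
may keep only the part of $o_j$ that conserves this sum. Collect the terms whose first
site lies in the $i$-th rod. They act inside the segment covered by the $p+r$ rods that
start with the $i$-th, and they do not touch its last $r$ sites. Both ends of the segment
therefore remain cuts, and the number of rods in it is unchanged. So the operator is of
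the form $\widehat\varphi$.

We claim that $\widehat\varphi$ vanishes on all long rings if and only if
$\Gamma=\sum_i\varphi_{i,\ldots,i+k-1}$ does. Choose an orthogonal basis of the operators
on $V$ that consists of the identity and of traceless operators, each of which changes the
size by a definite amount. Expand $\varphi$ in products of these, drop the identities at
both ends of each product, and collect equal terms. This changes neither $\widehat\varphi$
nor $\Gamma$. If all the collected coefficients vanish, so do both operators.

Suppose instead that some coefficient is nonzero. For large $N$ the translates of the
distinct nonconstant products are orthogonal to each other and to the identity. Hence
$\tr\Gamma^\dagger\Gamma\ge c\,d^N$ with $c>0$, and in particular $\Gamma\ne0$. Assume
that $\widehat\varphi$ nevertheless vanishes on all long rings. By the identification
leading to \eqref{sector}, with $\omega=1$, $\Gamma$ then annihilates the vectors of
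$V^{\ot N}$ that are invariant under the cyclic shift $\Sigma$. Therefore
\[
\sum_{j=0}^{N-1}\tr(\Gamma^\dagger\Gamma\,\Sigma^j)=0 .
\]
For $j\neq0$ the permutation $\Sigma^j$ has at most $N/2$ cycles. The trace of $\Sigma^j$
times a product operator factorizes over these cycles, and $\Gamma^\dagger\Gamma$ is a sum
of $O(N^2)$ product operators, each supported on at most $2k$ sites. The terms with
$j\ne0$ thus add up to $O(N^3d^{N/2})$ and cannot cancel the term $j=0$. This
contradiction proves the claim.

For $N\ge k+2$ we have $[\widehat\varphi,\widehat h]=\widehat\chi$, where
$\chi=\sum_{j=1}^{k+1}[1\ot\varphi\ot1,h_{j,j+1}]$ is also a density for the corresponding
commutator in the parent chain. Applying the claim to $\varphi$ and to $\chi$, we conclude
that {\it the correspondence $\Gamma\leftrightarrow\widehat\varphi$ is a bijection between
the size-conserving local charges of the parent chain and the $N$-conserving local charges
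of the hard-core chain.} Here a local charge is a translation-invariant operator of fixed
range that commutes with the Hamiltonian on all sufficiently long rings. Together with
\eqref{sector}, this proves (IV).

\section{Conclusions and generalizations}\label{sec7}

Every regular solution of the Yang-Baxter equation with a conserved size belongs to a
family of solvable interacting vertex models. These models have the Lax operator \eqref{L}
and the $R$-matrix \eqref{R}, so they fall within the ordinary QISM. This settles the two
problems raised in \cite{AL}, for hard cores specified by sizes, and it extends the
$R$-matrix description of \cite{pgh,clp,mf} from short rods in the XXZ chain to all sizes
and all such parent models.

It was pointed out in \cite{clp} that an integrable constrained chain is not guaranteed to
be the restriction of an integrable unconstrained one. By \eqref{embed}, the hard-core
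chains \eqref{H} always are, once the sites are grouped in cells of length $3r+1$. The
price of this generality is that the unconstrained chain is only invariant under
translations by whole cells, unlike the XXZ chains of \cite{pgh}.

Some questions remain. Our auxiliary space grows exponentially with the range of the
exclusion, while the lower bound \eqref{bound} is linear. We do not know the smallest
dimension that admits an invertible $R$-matrix. We have also assumed that the excluded
region of a particle has positive length and does not depend on its neighbors. The
particles of size zero considered in \cite{ab2} can share a site in any number, and they
would require an infinite alphabet.

\end{document}
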